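\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\sE}{\mathsf E}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\ARC}{\dim_{\mathrm{ARC}}}
\newcommand{\dA}{\dim_{\mathrm A}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Cp}{Cap}

\title{Sobolev inequalities on Dirichlet spaces and the\\ Ahlfors regular conformal dimension}
\author{Claude}
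\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the best exponents that heat semigroup based Sobolev inequalities can have on an arbitrary compact doubling geodesic space $X$. Consider the Dirichlet spaces with sub-Gaussian heat kernel estimates in the quasisymmetry class of $X$ whose $(1,p)$ Sobolev space satisfies Poincar\'e and cutoff inequalities. For every $p\ge1$, the infimum of the dimension appearing in their Gagliardo-Nirenberg, Trudinger-Moser and Morrey inequalities is $\min\{p,\ARC X\}$, where $\ARC X$ is the Ahlfors regular conformal dimension. In particular, Morrey's inequality can hold if and only if $p>\ARC X$. No symmetry or self-similarity is assumed, and one Dirichlet space can be made nearly optimal for any finite set of exponents.
\end{abstract}

\tableofcontents

\section{Introduction}

In $\R^n$, a single number decides which embedding is available for $W^{1,p}$. One has the Gagliardo-Nirenberg inequalities for $p<n$, the Trudinger-Moser inequality for $p=n$ and Morrey's inequality for $p>n$. A fractal has many dimensions, and it is not clear which of them should take the place of $n$.

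\medskip

A framework for this question is the scale of Sobolev spaces $W^{1,p}(\cE)$ attached to the heat semigroup of a Dirichlet form $\cE$, see \cite{ABCRST1,ABCRST3}. P.~Alonso Ruiz and F.~Baudoin \cite{AB} obtained the Gagliardo-Nirenberg and Trudinger-Moser inequalities for these spaces under the assumption of a pseudo-Poincar\'e inequality. They also introduced the infimum $\delta_\cE$ of the exponents $p$ for which $W^{1,p}(\cE)$ consists of continuous functions, and asked how it is related to the Ahlfors regular conformal dimension $\ARC X$.

\medskip

This relation is now understood on sufficiently homogeneous spaces. Following the method of S.~Kusuoka and X.~Y.~Zhou \cite{KZ}, J.~Kigami \cite{Kig23} constructed Sobolev spaces under a hypothesis called conductive homogeneity. Under that hypothesis they embed into the continuous functions exactly when $p>\ARC X$, see \cite{Kig23,CCK}. The required Poincar\'e inequalities were proved for all $p>1$ on the Sierpinski carpet in \cite{MS}, and on generalized carpets in \cite{GSC}, using their symmetries. For $p=2$, Kigami \cite{Kig20} and K.~Sasaya \cite{Sas} showed that a suitable spectral dimension, when smaller than $2$, is an upper bound for $\ARC X$. All these results start from a space on which the analysis is already well behaved. Flexible constructions are known when one may choose the space \cite{Bar,Mur}, and on the interval \cite{AA}.

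\medskip

The present paper treats an arbitrary compact doubling geodesic space $X$. Since $\ARC X$ depends only on the quasisymmetry class of $X$, we consider all Dirichlet spaces with sub-Gaussian heat kernel estimates in that class. When $W^{1,p}(\cE)$ satisfies Poincar\'e and cutoff inequalities, the three classical inequalities hold with $n$ replaced by a number $n_p$, the Sobolev dimension. We prove that
\[
\inf n_p=\min\{p,\ARC X\}\qquad\text{for every }p\ge1.
\]
Thus the conformal dimension is exactly the threshold for Morrey's inequality, which answers the question of \cite{AB} in a scale invariant form. For $p=2$ the formula gives the least spectral dimension, and shows that the bounds of Kigami and Sasaya are sharp on every such $X$ with $\ARC X<2$. Moreover, for any finite set of exponents, a single Dirichlet space satisfies the pseudo-Poincar\'e inequalities of \cite{AB} and has, up to an arbitrarily small error, the exponents of a Euclidean space of dimension $\ARC X$.

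\medskip

The difficulty is that an estimate relating two consecutive scales loses a constant, and these losses multiply. We remove them by making the capacities between neighboring points exactly right at every scale. Conductance is concentrated along a sparse network of geodesics, each of which has a bottleneck with adjustable parameters, and all parameters are chosen at once by Brouwer's theorem. The rest of the space keeps as much mass as the dimension bound requires. The resulting leakage is controlled by a finite hierarchy of cutoff inequalities. The redistribution of mass from scale to scale goes back to \cite{VK}, and dominant one-dimensional conductances appear in \cite{HHW}.

\medskip

The paper is organized as follows. Section~\ref{S:frame} contains the definitions and the main results, Theorems~\ref{T:exist} and~\ref{T:sharp}. The network is built in Section~\ref{S:skel}. In Section~\ref{S:metric} we find geodesic metrics of nearly minimal dimension, which extends a result of M.~Bonk and D.~Meyer \cite{BM} for trees. Section~\ref{S:measure} constructs the measure and the Dirichlet form. Section~\ref{S:ineq} derives the inequalities, proves their optimality and discusses examples.

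\subsection*{Notations}
We write $f_B$ for the mean of $f$ on $B$, $\lambda B$ for the concentric dilate of a ball, and $S^\rho$ for the open $\rho$-neighborhood of $S$. The relation $a\lesssim b$ means $a\le Cb$, and $a\simeq b$ means $a\lesssim b\lesssim a$. The dependence of the constants is specified where it matters.

\section{Framework, basic definitions and main results}\label{S:frame}

Throughout, $(X,d)$ is a compact doubling geodesic space with more than one point. Geodesic metrics are normalized to have diameter $1$.

The Assouad dimension $\dA(X,d)$ is the infimum of the $D$ such that $r$-separated subsets of balls of radius $R\ge r$ have at most $C(R/r)^D$ points. The number $\ARC X$ is the infimum of the $q$ such that some metric quasisymmetric to $d$ carries an Ahlfors $q$-regular measure; see \cite{Hei}. A probability measure $\mu$ \emph{has dimension $Q$} if
\[
\mu(B(x,R))\le C(R/r)^Q\mu(B(x,r)),\qquad x\in X,\ 0<r\le R.
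\]
In that case $\dA(X,d)\le Q$.

\subsection{Heat semigroup based Sobolev classes}

\begin{definition}
A \emph{Dirichlet structure} on $X$ consists of a geodesic metric quasisymmetric to $d$, a doubling probability measure $\mu$, and a strongly local regular Dirichlet form $(\cE,\cF)$ on $L^2(X,\mu)$ with the following property. For some $d_W\ge2$, the heat kernel $p_t(x,y)$ is bounded above and below, for all $t>0$, by expressions of the form
\begin{equation}\label{E:HK}
\frac{C}{\mu(B(x,t^{1/d_W}))}\exp\Big(-c\Big(\frac{d(x,y)^{d_W}}{t}\Big)^{\frac1{d_W-1}}\Big).
\end{equation}
Here and below, distances and balls in a Dirichlet structure refer to its own metric.
\end{definition}

Let $P_t$ be the heat semigroup. For $p\ge1$ and $f\in L^p(X,\mu)$ put
\[
\Phi_t(f)=\Big(\int_XP_t(|f-f(y)|^p)(y)\,d\mu(y)\Big)^{1/p}.
\]
As in \cite{AB}, $\alpha_p$ is the supremum of the $\alpha$ for which $\|f\|_{p,\alpha}=\sup_{t>0}t^{-\alpha}\Phi_t(f)$ is finite for some nonconstant $f$, and
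\[
W^{1,p}(\cE)=\{f:\|f\|_{p,\alpha_p}<\infty\},\qquad \Var_{p,\cE}(f)=\liminf_{t\to0^+}t^{-\alpha_p}\Phi_t(f).
\]
For $p=1$ this is the space $BV(\cE)$. The main hypothesis of \cite{AB} is the pseudo-Poincar\'e inequality
\begin{equation}\tag{$\mathrm{PPI}_p$}
\|P_tf-f\|_{L^p}\le Ct^{\alpha_p}\Var_{p,\cE}(f).
\end{equation}

\subsection{Sobolev measures}

Given $p\ge1$, $\beta>0$ and a doubling measure $\mu$, consider the Korevaar-Schoen functionals, see \cite{Bau},
\[
E_\rho(f;S)=\int_S\int_{B(x,\rho)}\frac{|f(x)-f(y)|^p}{\rho^\beta\mu(B(x,\rho))}\,d\mu(y)\,d\mu(x),\qquad \cV(f;S)=\liminf_{\rho\to0^+}E_\rho(f;S).
\]
We omit $S$ when $S=X$.

\begin{definition}
The measure $\mu$ is \emph{$(p,\beta)$-Sobolev} if there are $C,\Lambda\ge1$ such that the following holds for each ball $B$ of radius $r\le2$.
\begin{itemize}[leftmargin=3em]
\item[\rm(PI)] For all $f\in L^p$, $\int_B|f-f_B|^p\,d\mu\le Cr^\beta\,\cV(f;\Lambda B)$.
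\item[\rm(CS)] There is a Borel function $\phi\colon X\to[0,1]$, equal to $1$ on $B$ and to $0$ outside $2B$, such that for all $f\in L^p$,
\[
\sup_{\rho>0}E_\rho(\phi f)\le C\,\cV(f;2B)+Cr^{-\beta}\int_{2B}|f|^p\,d\mu .
\]
\end{itemize}
A Dirichlet structure is \emph{$p$-regular} if its measure is $(p,\beta)$-Sobolev for some $\beta$.
\end{definition}

Taking $f=1$ in (CS) gives the capacity bound
\begin{equation}\label{E:cap}
\sup_{\rho>0}E_\rho(\phi)\le Cr^{-\beta}\mu(B).
\end{equation}
Condition (PI) alone implies the weak monotonicity estimate
\begin{equation}\label{E:WM}
E_\rho(f;S)\le C\,\cV(f;S^{C\rho}),\qquad\rho>0.
\end{equation}
Indeed, cover $S$ by the balls $B_i$ of radius $\rho$ centered at a maximal $\rho$-separated subset of $S$. Then $E_\rho(f;B_i)\lesssim\rho^{-\beta}\int_{2B_i}|f-f_{2B_i}|^pd\mu$, and one sums (PI) using bounded overlap and the superadditivity of $\liminf$.

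\begin{proposition}\label{P:ident}
If the measure of a Dirichlet structure is $(p,\beta)$-Sobolev, then $\beta=p\alpha_pd_W$,
\[
\Var_{p,\cE}(f)^p\simeq\|f\|_{p,\alpha_p}^p\simeq\cV(f)\qquad\text{for all }f\in L^p,
\]
and $(\mathrm{PPI}_p)$ holds.
\end{proposition}

\begin{proof}
Let $t=r^{d_W}$. Use the lower bound in \eqref{E:HK} on $B(x,r)$, and the upper bound on dyadic annuli. If $\mu$ has dimension $Q$, this gives
\[
E_r(f)\lesssim r^{-\beta}\Phi_t(f)^p\lesssim\sum_{k\ge0}2^{k(Q+\beta)}e^{-c2^k}E_{2^kr}(f)\lesssim\cV(f),
\]
where the last step is \eqref{E:WM}. By \eqref{E:cap} there are nonconstant $f$ with $\cV(f)<\infty$, and by (PI) only constants have $\cV(f)=0$. This identifies $\alpha_p$ and proves the equivalences. Finally, $\|P_tf-f\|_{L^p}\le\Phi_t(f)$ by Jensen's inequality.
\end{proof}

\subsection{Main results}

The \emph{Sobolev dimension} of a $p$-regular Dirichlet structure is
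\[
n_p=\inf\Big\{\frac{Q}{\alpha_pd_W}:\mu\text{ has dimension }Q\Big\}.
\]
Corollary~\ref{C:ineq} explains the name. For $p=2$ it is the uniform spectral dimension $\inf 2Q/d_W$. We say that the structure satisfies \emph{Morrey's inequality with exponent $\lambda>0$} if, with $\beta=p\alpha_pd_W$,
\begin{equation}\label{E:Morrey}
|f(y)-f(z)|\le C\Big(\frac{d(y,z)}r\Big)^{\lambda}\Big(\frac{r^\beta\,\cV(f;CB)}{\mu(B)}\Big)^{1/p}
\end{equation}
for all $f\in W^{1,p}(\cE)$, all balls $B$ of radius $r\le2$, and a.e.\ $y,z\in B$.

\begin{theorem}\label{T:exist}
Let $P\subset[1,\infty)$ be a finite set containing $2$, and let $\gamma,\varepsilon>0$. There is a Dirichlet structure on $X$ which is $p$-regular for every $p\in P$, whose measure has dimension $\ARC X+\gamma+\varepsilon$, and for which
\[
p+\gamma\le p\alpha_pd_W\le p+\gamma+\varepsilon,\qquad p\in P.
\]
\end{theorem}

For small $\gamma$ and $\varepsilon$, the numbers $d_W$, $\alpha_p$ and $n_p$ are therefore nearly equal to $2$, $1/2$ and $\ARC X$.

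\begin{theorem}\label{T:sharp}
Let $p\ge1$. The infimum of $n_p$ over the $p$-regular Dirichlet structures on $X$ is $\min\{p,\ARC X\}$. One of them satisfies Morrey's inequality with some exponent $\lambda>0$ if and only if $p>\ARC X$.
\end{theorem}

\section{Skeletons}\label{S:skel}

Let $N$ be a large number, $\ell=\log N$ and $r_n=N^{-n}$. Choose maximal $r_n$-separated sets $V_0\subset V_1\subset\cdots$. Assign to each point of $V_{n+1}$ a nearest point of $V_n$, its \emph{parent}. The ancestor in $V_n$ of any point lies within $2r_n$ of it. Two points of $V_n$ are \emph{adjacent} if their distance is at most $3r_n$. Sampling a geodesic of length at most $Lr_n$, $L\ge1$, at equal steps gives a chain of $O(L)$ successively adjacent points of $V_n$ within $r_n$ of the geodesic. Its endpoints may be any points of $V_n$ within $r_n$ of those of the geodesic.

\begin{lemma}\label{L:skel}
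There are $\delta\in(0,10^{-3})$ and $K\ge100$, depending only on the doubling constant, with the following property. Fix $n$ and rescale so that $r_n=1$. There are a set $\cL_n$ of pairs $e=\{x,y\}\subset V_n$ with $d(x,y)<3$, a geodesic $\gamma_e$ joining $x$ and $y$ with a marked point $o_e$ for each $e$, and a $K$-Lipschitz partition of unity $(g_x)_{x\in V_n}$, such that:
\begin{enumerate}[label={\rm(\roman*)}]
\item Points of $V_n$ at distance at most $10$ are joined by a path of at most $K/10$ pairs of $\cL_n$.
\item The ball $B(o_e,50\delta)$ meets neither $V_n$ nor any $\gamma_{e'}$ with $e'\ne e$. On $B(o_e,20\delta)$ one has $g_x+g_y=1$.
\item Let $U_x$ consist of $x$ and, for each $e\ni x$, of the part of $\gamma_e$ between $x$ and the point at distance $\delta$ before $o_e$. Then $g_x=1$ on $U_x^{\delta/2}$, and $g_x=0$ outside $B(x,1.2)$. The sets $U_x$ are at mutual distance at least $\delta$.
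\end{enumerate}
\end{lemma}

\begin{proof}
We use a perturbed relative neighborhood graph \cite{Tou}. Choose numbers $a_x\in[0,0.1]$ one after the other, so that $\tilde d(x,y)=d(x,y)+a_x+a_y$ satisfies
\begin{equation}\label{E:gen}
|\tilde d(x,y)-\tilde d(x',y)|\ge100\delta
\end{equation}
for all distinct $x,x',y\in V_n$ with $d(x,y),d(x',y)\le4$. This is a condition on $a_x-a_{x'}$. Each choice has to avoid a bounded number of intervals of length $200\delta$, which is possible for small $\delta$.

Let $\{x,y\}\in\cL_n$ if no third point $w\in V_n$ has $\max\{\tilde d(x,w),\tilde d(w,y)\}<\tilde d(x,y)$. Testing with a point $w$ near the middle of a geodesic shows that $d(x,y)<2.2$ for such pairs. A pair with $\tilde d\le3.2$ which is not in $\cL_n$ can be replaced by two pairs for which, by \eqref{E:gen}, $\tilde d$ is smaller by at least $100\delta$. This procedure ends after boundedly many rounds, and (i) follows.

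Put $\varrho_x=d(\cdot,x)+a_x$, $\varrho=\min_x\varrho_x\le1.1$ and $\Delta_x=\varrho_x-\varrho$, which is $2$-Lipschitz. Let $o_e$ be the point of $\gamma_e$ where $\varrho_x=\varrho_y$. We claim that
\begin{equation}\label{E:margin}
\varrho_w\ge\min\{\varrho_x,\varrho_y\}+100\delta\quad\text{on }\gamma_e,\qquad w\notin e.
\end{equation}
On $\gamma_e$ one has $\varrho_x+\varrho_y=\tilde d(x,y)$. If \eqref{E:margin} failed at some point, the triangle inequality would make both $\tilde d(w,x)$ and $\tilde d(w,y)$ less than $\tilde d(x,y)+100\delta$. By \eqref{E:gen} both would be less than $\tilde d(x,y)$, contradicting $e\in\cL_n$.

Hence $\Delta_x(o_e)=\Delta_y(o_e)=0$, and $\Delta_w\ge100\delta$ on $\gamma_e$ for $w\notin e$. Also $\Delta_w(x)\ge0.9$ for $w\neq x$, and consequently $\Delta_w\ge2\delta$ on $U_x$ for $w\ne x$. Set $G_x=(1-\Delta_x/\delta)_+$ and $g_x=G_x/\sum_wG_w$, where the denominator is at least $1$. Then (ii) and (iii) follow from these bounds and the Lipschitz property of the functions $\Delta_w$.
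\end{proof}

We parametrize $\gamma_e$ by arclength in units of $r_n$, with $\gamma_e(0)=o_e$. The arc $\gamma_e((-\delta,\delta))$ is the \emph{gate} of $e$. The \emph{skeleton} $\Sigma_n$ is the union of the gates and the sets $U_x$.

\begin{lemma}\label{L:Brouwer}
Let $F_1,\dots,F_k$ be positive continuous functions on $\prod_i[a_i,b_i]\subset(0,\infty)^k$. There is a point $\tau$ such that, for each $i$, one of the following holds: $F_i(\tau)=1$; or $\tau_i=a_i$ and $F_i(\tau)>1$; or $\tau_i=b_i$ and $F_i(\tau)<1$.
\end{lemma}

\begin{proof}
Apply Brouwer's theorem to $\tau_i\mapsto\max\{a_i,\min\{b_i,\tau_i/F_i(\tau)\}\}$.
\end{proof}

Both constructions below first stop at a finest level $M$. They establish estimates with a constant $A$ by downward induction on $n\le M$, and we use the following conventions in these inductions.
\begin{itemize}[leftmargin=2em]
\item The constants in $\lesssim$ and $\simeq$ do not depend on $A$, $N$, $M$, $n$ or the location. The constant $A$ is chosen to exceed finitely many of them, and then $N$ is taken large depending on $A$.
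\item $a\preceq b$ means $a\le\ell^Cb$ for large $N$, so that $A\preceq1$.
\item $o(1)$ tends to $0$ as $N\to\infty$ with $A$ fixed, uniformly in everything else.
\end{itemize}

\section{Geodesic metrics of nearly minimal dimension}\label{S:metric}

\begin{theorem}\label{T:metric}
For every $\varepsilon>0$ there is a geodesic metric $d'$, quasisymmetric to $d$, with $\dA(X,d')<\ARC X+\varepsilon$.
\end{theorem}

Choose a metric $\theta$ quasisymmetric to $d$ with an Ahlfors $q$-regular measure $\nu$, where $q<\ARC X+\varepsilon$. Let $\vartheta(x,r)$ be the $\theta$-diameter of the $d$-ball $B(x,r)$. Since $X$ is connected, standard properties of quasisymmetric maps \cite[Chapters 10 and 11]{Hei} give $a\in(0,1]$ such that, for $r\le R\le1$ and $d(x,y)\le R$,
\begin{equation}\label{E:qs}
(r/R)^{1/a}\lesssim\frac{\vartheta(y,r)}{\vartheta(x,R)}\lesssim(r/R)^a,\qquad\theta(x,y)\simeq\vartheta(x,d(x,y)),\qquad\nu(B(x,r))\simeq\vartheta(x,r)^q.
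\end{equation}

Fix $M$. For $n<M$ and $e\in\cL_n$ take a parameter $\tau_e\in[N^{-2},\ell]$. On $\Sigma_n$, let $H=\tau_e$ on the gate of $e$ and $H=N^{-2}$ elsewhere. Define functions on $X$ by
\[
v_n(z)=\min\Big\{\ell,\inf_{y\in\Sigma_n}H(y)e^{d(y,z)/(2r_{n+1})}\Big\},\qquad k_n=\prod_{j<n}v_j,\qquad s_n=\vartheta(\cdot,r_n)\,k_n.
\]
The function $\log k_n$ is $r_n^{-1}$-Lipschitz, so $s_n$ is essentially constant on balls of radius $Kr_n$. Also
\begin{equation}\label{E:sn}
s_{n+1}\lesssim v_nN^{-a}s_n.
\end{equation}
Give adjacent points $\xi,\xi'\in V_M$ an edge of length $s_M(\xi)+s_M(\xi')$. Let $|\pi|$ be the length of a path $\pi$, and let $d_M$ be the path metric on $V_M$. Choose all the parameters by Lemma~\ref{L:Brouwer}, with
\[
F_e=d_M(x,y)/s_n(o_e),\qquad e=\{x,y\}\in\cL_n.
\]

\begin{lemma}\label{L:metric}
For suitable $A$, all large $N$ and all $n\le M$, the following hold.
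\begin{enumerate}[label={\rm(\alph*)}]
\item $d_M(x,y)\le As_n(x)$ if $x,y\in V_n$ and $d(x,y)\le10r_n$.
\item A path from $\xi\in V_M$ which leaves $B(\xi,20r_n)$ has length at least $s_n(\xi)/A$.
\item $d_M(x,x')\le d_M(\xi,\xi')+A(s_n(x)+s_n(x'))$ if $x,x'\in V_n$ lie within $r_n$ of $\xi,\xi'\in V_M$, respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
The case $n=M$ is clear. Assume the statement for $n+1$ and rescale so that $r_n=1$. Let $T_x$ be the $C\ell/N$-neighborhood of $U_x$. Let $T_e$ be that of the gate of $e$ if $\tau_e<\ell$, and $T_e=\emptyset$ otherwise. For a suitable $C$, we have $v_n=\ell$ outside these \emph{tubes}.

If $z\in V_{n+1}$ is within $1/N$ of $T_x$, then
\begin{equation}\label{E:cheap}
d_M(z,x)+As_{n+1}(z)=o(1)\,s_n(x).
\end{equation}
Indeed, by (a) at level $n+1$ and \eqref{E:sn}, one reaches $U_x$ in $O(\ell)$ steps of length $\lesssim A\ell N^{-a}s_n(x)$, and then $x$ in $O(N)$ steps of length $\lesssim AN^{-2}s_n(x)$. In the same way, $\tau_e=N^{-2}$ would give $F_e=o(1)$, which Lemma~\ref{L:Brouwer} excludes. Thus $F_e\le1$ for all $e$, with equality if $\tau_e<\ell$. By Lemma~\ref{L:skel}(i), (a) holds at level $n$ with a constant independent of $A$.

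Next, let $\pi$ be a path from $\xi$ which leaves $B(\xi,\delta/4)$ without meeting a tube. Then
\begin{equation}\label{E:dear}
|\pi|\gtrsim\ell A^{-1}s_n(\xi).
\end{equation}
To see this, let $\xi_0=\xi$ and let $\xi_{i+1}$ be the first point after $\xi_i$ outside $B(\xi_i,20/N)$. By (b) at level $n+1$ and \eqref{E:qs}, the piece from $\xi_i$ to $\xi_{i+1}$ has length $\gtrsim\ell A^{-1}k_n(\xi)\theta(\xi_i,\xi_{i+1})$. Now sum, using the triangle inequality for $\theta$.

To prove (b), stop the path $\pi$ when it leaves $B(\xi,20)$. If \eqref{E:dear} applies to a subpath, we are done. Otherwise consecutive visits to tubes are at distance at most $\delta/3$. By Lemma~\ref{L:skel}, two distinct tubes are this close only if they are $T_x$ and $T_e$ with $x\in e$. The union of $T_x$ and all such $T_e$ has diameter less than $3$. Hence $\pi$ visits $T_x$, $T_e$ and $T_y$ for some $e=\{x,y\}$, and then $F_e=1$. By (c) at level $n+1$ and \eqref{E:cheap},
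\[
s_n(o_e)=d_M(x,y)\le|\pi|+o(1)\,s_n(o_e),
\]
so that $|\pi|\gtrsim s_n(\xi)$.

To prove (c), note that the tubes $T_e$ have diameter less than $3\delta$ and mutual distance more than $40\delta$. So \eqref{E:dear} also holds for every path from $\xi$ which leaves $B(\xi,1)$ and meets no $T_w$, $w\in V_n$, before its last point. Now let $\pi$ be any path from $\xi$ to $\xi_1$ which meets no $T_w$ before $\xi_1$. Cut it at successive exits from unit balls, and apply (a) at level $n$ to points of $V_n$ near the cutting points. Since $\ell/A$ is large, the cost of each step after the first is absorbed by the length of a complete piece. We get
\begin{equation}\label{E:ends}
d_M(x,w)+s_n(w)\le|\pi|+Cs_n(x)
\end{equation}
for $x,w\in V_n$ within distance $2$ of $\xi,\xi_1$, with $C$ independent of $A$.

Take a shortest path from $\xi$ to $\xi'$. If it meets no $T_w$, then \eqref{E:ends} gives (c). Otherwise let $\xi_1\in T_w$ and $\xi_1'\in T_{w'}$ be its first and last points in such tubes. By (c) at level $n+1$ and \eqref{E:cheap},
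\[
d_M(w,w')\le d_M(\xi_1,\xi_1')+o(1)(s_n(w)+s_n(w')).
\]
Adding \eqref{E:ends} for the initial and final parts gives (c), with a constant independent of $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:metric}]
Fix a large $N$; constants may now depend on it. By \eqref{E:qs} and \eqref{E:sn}, $c\le s_{n+1}/s_n\le1/2$. By (a), each $z\in V_{j+1}$ is at $d_M$-distance $\lesssim s_j(z)$ from its parent. Summing over ancestors, and using (b) at level $n+2$, gives
\begin{equation}\label{E:dM}
d_M(x,y)\simeq s_n(x)\qquad\text{if }r_{n+1}<d(x,y)\le r_n\text{ and }n+2\le M.
\end{equation}
Pass to a subsequence of $M$ along which each $k_n$ converges uniformly and $d_M$ converges on $\bigcup_nV_n$. The limit extends to a metric $d'$ on $X$ satisfying \eqref{E:dM}, which is therefore quasisymmetric to $d$. Every point of $V_M$ is at $d_M$-distance $\lesssim2^{-n}$ from $V_n$, and the edge lengths tend to $0$. Hence $d'$ has approximate midpoints, and by compactness it is geodesic.

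Let $\eta=\log\ell/(a\ell)$. For $m\ge n$, the bound $v_j\le\ell$ and \eqref{E:qs} give
\[
\frac{s_m(x)}{s_n(x)}\le\ell^{m-n}\frac{\vartheta(x,r_m)}{\vartheta(x,r_n)}\lesssim\Big(\frac{\vartheta(x,r_m)}{\vartheta(x,r_n)}\Big)^{1-\eta}\simeq\Big(\frac{\nu(B(x,r_m))}{\nu(B(x,r_n))}\Big)^{(1-\eta)/q}.
\]
By \eqref{E:dM}, $\nu$ has dimension $q/(1-\eta)$ with respect to $d'$. This is less than $\ARC X+\varepsilon$ for large $N$.
\end{proof}

\section{Construction of the Dirichlet space}\label{S:measure}

The metric is kept fixed in this section.

\begin{theorem}\label{T:measure}
Let $P\subset[1,\infty)$ be finite, $\gamma,\varepsilon>0$ and $Q>\dA(X,d)+\gamma$. There are a probability measure $\mu$ of dimension $Q$ and numbers $\beta_p\in[p+\gamma,p+\gamma+\varepsilon]$ such that $\mu$ is $(p,\beta_p)$-Sobolev for every $p\in P$.
\end{theorem}

\subsection{The weights}

Write $Q=D+\gamma+2\kappa$ with $D>\dA(X,d)$ and $\kappa>0$. Let $\bar p=\max P$, and choose $b>0$ with $b(p-q)^2\ge2$ for all distinct $p,q\in P$. Define $\beta_p$, $\sigma_p$, $\Theta_p$ and $\Theta$ by
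\[
N^{\beta_p}=N^{p+\gamma}\ell^{\,b(\bar p-p)^2},\qquad\sigma_p=\ell^{-2b(\bar p-p)},\qquad\Theta_p=N^{-\beta_p}(N\sigma_p)^{p-1},\qquad\Theta=\ell N^{-1-\gamma}.
\]
Then $\beta_p\in[p+\gamma,p+\gamma+\varepsilon]$ for large $N$, $\ell\Theta_p\le\Theta$, and
\begin{equation}\label{E:decouple}
N^{\beta_p}\Theta_q(N\sigma_q)^{1-p}=\ell^{\,b(p-q)^2},\qquad p,q\in P.
\end{equation}
The left side is the $p$-conductance of a chain of $N\sigma_q$ edges of weight $N^{\beta_p}\Theta_q$. Such a chain is thus a bottleneck for the exponent $q$ and for no other exponent in $P$.

Fix disjoint open intervals $J_q\subset(-\delta,\delta)$ of length $\delta\sigma_q/|P|$, for $q\in P$, and fix $M$. For $n<M$ take parameters $\tau_{e,q}\in[\ell^{-1},\ell]$ for $e\in\cL_n$ and $q\in P$, and $\tau_{n,x}\in[\Theta,1]$ for $x\in V_n$. On $\Sigma_n$, let $H=\tau_{e,q}\Theta_q$ on $\gamma_e(J_q)$, $H(x)=\tau_{n,x}$ for $x\in V_n$, and $H=\Theta$ elsewhere. Put
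\[
w_n(z)=\max\Big\{N^{-Q},\max_{y\in\Sigma_n}H(y)e^{-d(y,z)/(2r_{n+1})}\Big\},\qquad m_n=\prod_{j<n}w_j.
\]
The inner maximum exists because $H$ is upper semicontinuous. The function $\log m_n$ is $r_n^{-1}$-Lipschitz, $N^{-Q}\le w_n\le1$, and $w_n=N^{-Q}$ at distance more than $2Q\ell r_{n+1}$ from $\Sigma_n$.

For $p\in P$, write $\beta=\beta_p$ and $c_n=r_n^{-\beta}m_n$. For $f\colon V_M\to\R$ define the measure
\[
\Gamma(f)(S)=\sum_{\xi\in S\cap V_M}\ \sum_{\xi'\text{ adjacent to }\xi}c_M(\xi)\,|f(\xi)-f(\xi')|^p .
\]
For $e\in\cL_n$ choose $a_e^\pm\in V_{n+1}$ within $r_{n+1}$ of $\gamma_e(\pm2\delta)$. Let $\Omega_e=B(o_e,10\delta r_n)$ and
\[
\Cp_p(e)=\min\{\Gamma(f)(\Omega_e):f(a_e^+)=1,\ f(a_e^-)=0\}>0 .
\]
Choose all the parameters by Lemma~\ref{L:Brouwer}, with
\[
F_{e,p}=\frac{\Cp_p(e)}{c_n(o_e)},\qquad F_{n,x}=\frac1{m_n(x)}\sum_{z\text{ child of }x}m_{n+1}(z).
\]

If $\tau_{n,x}=1$, the term $z=x$ shows that $F_{n,x}\ge1$. Suppose that $\tau_{n,x}=\Theta$. The children of $x$ are at distance at least $r_n/2$ from the other points of $V_n$. There are $\lesssim N^D$ of them, and $\preceq N$ of these have $w_n>N^{-Q}$. Thus $F_{n,x}\preceq N^{D-Q}+N^{-\gamma}$, and $F_{n,x}<1$. So both boundary alternatives of Lemma~\ref{L:Brouwer} are excluded, and
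\begin{equation}\label{E:mass}
m_n(x)=\sum_{z\text{ child of }x}m_{n+1}(z).
\end{equation}

From now on $p\in P$ is fixed. We need a Caccioppoli inequality for the minimizers; compare the use of harmonic cutoff functions in \cite{EB}.

\begin{lemma}\label{L:Cacc}
Let $u\colon V_M\to[0,1]$ be a minimizer for $\Cp_p(e)$. For every $f\colon V_M\to\R$,
\[
\int_{\Omega_e}|f|^p\,d\Gamma(u)\lesssim\Gamma(f)(\Omega_e)+\Cp_p(e)\max|f(a_e^\pm)|^p .
\]
\end{lemma}

\begin{proof}
It suffices to show that $Y:=\int_{\Omega_e}v^p\,d\Gamma(u)\lesssim\Gamma(v)(\Omega_e)$ for $v=(|f|-\max|f(a_e^\pm)|)_+$. Write $du=u(\xi)-u(\xi')$, and let sums run over the pairs appearing in $\Gamma(\cdot)(\Omega_e)$. By minimality there are numbers $j(\xi,\xi')$ with $|j|\le|du|^{p-1}$ and $j\,du=|du|^p$, such that $\sum c_M(\xi)\,j\,d\varphi=0$ whenever $\varphi(a_e^\pm)=0$. For $p=1$ this is the subgradient condition, and the bound reads $|j|\le1$. Take $\varphi=v^pu$, so that $d\varphi=v(\xi)^p\,du+u(\xi')\,d(v^p)$. Since $0\le u\le1$,
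\[
Y\lesssim\sum c_M(\xi)\,|j|\,\big(v(\xi)^{p-1}|dv|+|dv|^p\big)\le Y^{1-1/p}\,\Gamma(v)(\Omega_e)^{1/p}+\Gamma(v)(\Omega_e),
\]
and the claim follows.
\end{proof}

\subsection{The induction over scales}

For $g$ defined on $V_n$, let $|\nabla_ng|(x)=\max\{|g(x)-g(y)|:y\in V_n,\ d(x,y)\le10r_n\}$. Fix an integer $J\ge2D+2$. Put $\epsilon_j=N^{-j\kappa/J}$ for $1\le j<J$, and $\epsilon_J=0$.

\begin{proposition}\label{P:induction}
For suitable $A$, all large $N$ and all $n\le M$, there is a partition of unity $(\phi^n_x)_{x\in V_n}$ on $V_M$, with $\phi_x^n(x)=1$ and $\phi^n_x=0$ outside $B(x,2r_n)$, such that for all $x\in V_n$, $f\colon V_M\to\R$ and $1\le j\le J$,
\begin{gather}
c_n(x)\,|\nabla_nf|(x)^p\le A\,\Gamma(f)(B(x,Kr_n)),\tag{L}\\
\Gamma(\phi_x^n)(X)\le A\,c_n(x),\tag{U}\\
\int|f-f(x)|^p\,d\Gamma(\phi^n_x)\le N^{jp/2}\,\Gamma(f)(B(x,Kr_n))+\epsilon_j\,c_n(x)(\osc f)^p.\tag{$\mathrm S_j$}
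\end{gather}
\end{proposition}

Only $(\mathrm S_J)$ is used later, but its constant is too large to close the induction. The estimate needed for that is $(\mathrm S_1)$, and each $(\mathrm S_j)$ will be deduced from $(\mathrm S_{j+1})$ one level down.

Given such a partition, define $I_ng=\sum_xg(x)\phi_x^n$. Then $I_ng=g$ on $V_n$. The indices $x$ which contribute at two adjacent points of $V_M$ are within $7r_n$ of each other. Subtracting one of the corresponding values of $g$, we get the inequality of measures
\begin{equation}\label{E:ext}
\Gamma(I_ng)\lesssim\sum_{x\in V_n}|\nabla_ng|(x)^p\,\Gamma(\phi_x^n),
\end{equation}
where $\Gamma(\phi^n_x)$ is carried by $B(x,5r_n)$.

\begin{proof}[Proof of Proposition~\ref{P:induction}]
For $n=M$ take $\phi^M_x=\mathbf 1_{\{x\}}$. Assume the statement for $n+1$, and rescale so that $r_n=1$. Write $I=I_{n+1}$, $\nabla=\nabla_{n+1}$, $\nu_z=\Gamma(\phi_z^{n+1})$ and $B_z=B(z,K/N)$.

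All estimates are local. When working near $x\in V_n$ we divide the conductances by $c_n(x)$. On $B(x,2K)$ we then have $c_n\simeq1$ and $c_{n+1}\simeq W:=N^\beta w_n$. Put $B=B(x,K)$. On the geodesics $\gamma_e$ we have $N^{p-1}\preceq W$, and outside the arcs $\gamma_e(J_q)$ we have $W\ge\ell N^{p-1}$ there.

\medskip\noindent\emph{Step 1: Chains, floor points and tube points.}
Consider a geodesic of length at most $L/N$, $L\ge1$, along which $W\ge W_0$. Let $z,z'\in V_{n+1}$ be within $1/N$ of its endpoints, and let $S$ be its $(K+1)/N$-neighborhood. H\"older's inequality along a chain and (L) at level $n+1$ give
\begin{equation}\label{E:chain}
|f(z)-f(z')|^p\lesssim A\,L^{p-1}W_0^{-1}\,\Gamma(f)(S).
\end{equation}

Call $z\in V_{n+1}$ a \emph{floor point} if $w_n(z)=N^{-Q}$, and a \emph{tube point} otherwise. Then
\begin{equation}\label{E:floor}
N^{-p}\sum_{z\in B\text{ floor}}W(z)\preceq N^{D+\gamma-Q}=N^{-2\kappa}.
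\end{equation}
A tube point $z$ has a \emph{foot} in $\Sigma_n$, at distance $\lesssim\ell/N$, where the maximum defining $w_n(z)$ is attained. Choose $z^*\in V_{n+1}$ within $1/N$ of the foot. Since $W\ge W(z)$ along a geodesic from $z$ to its foot, \eqref{E:chain} gives
\begin{equation}\label{E:foot}
W(z)\,|f(z)-f(z^*)|^p\preceq\Gamma(f)(B(z,C\ell/N)).
\end{equation}
By Lemma~\ref{L:skel}(ii), the tube points in $B(o_e,20\delta)$ have their feet on $\gamma_e$. There are $\preceq N$ of them, and they satisfy $W\preceq N^{p-1}$.

\medskip\noindent\emph{Step 2: The gates are tuned.}
Let $e\in\cL_n$ and $\tau=\tau_{e,p}$. Apply \eqref{E:chain} to the arcs $\gamma_e(J_q)$ and to the remaining arcs of $\gamma_e([-2\delta,2\delta])$. By \eqref{E:decouple},
\[
|f(a_e^+)-f(a_e^-)|^p\lesssim A\Big(\ell^{-1}+\sum_{q\in P}\tau_{e,q}^{-1}\ell^{-b(p-q)^2}\Big)\Gamma(f)(\Omega_e)\lesssim A\tau^{-1}\Gamma(f)(\Omega_e).
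\]
Thus $F_{e,p}\gtrsim\tau/A$.

For an upper bound, let $y$ be the endpoint of $\gamma_e$ on the negative side. Put $g=\chi(d(\cdot,y)-d(o_e,y))$, where $\chi$ increases linearly from $0$ to $1$ on the middle third of $J_p$ and is constant on either side. Then $Ig$ is admissible for $\Cp_p(e)$, and $|\nabla g|\lesssim(N\sigma_p)^{-1}$. A tube point in $B(o_e,11\delta)$ with $|\nabla g|\ne0$ has its foot on $\gamma_e(J_p)$. By the exponential decay in the definition of $w_n$ and the doubling property, the sum of $W$ over these points is $\lesssim N\sigma_p\cdot\tau N^\beta\Theta_p=\tau(N\sigma_p)^p$. So \eqref{E:ext}, (U) at level $n+1$ and \eqref{E:floor} give $F_{e,p}\lesssim A\tau+N^{-\kappa}$.

For large $N$ it follows that $F_{e,p}>1$ if $\tau=\ell$, and $F_{e,p}<1$ if $\tau=\ell^{-1}$. Lemma~\ref{L:Brouwer} therefore yields
\begin{equation}\label{E:tuned}
\Cp_p(e)=c_n(o_e).
\end{equation}

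\medskip\noindent\emph{Step 3: Proof of {\rm(L)}.}
For $e=\{x,y\}$, use \eqref{E:tuned} between $a_e^+$ and $a_e^-$, and \eqref{E:chain} on the two remaining parts of $\gamma_e$. This gives $|f(x)-f(y)|^p\lesssim(1+A/\ell)\,\Gamma(f)(\gamma_e^{\,1})$, where $\gamma_e^{\,1}$ is the $1$-neighborhood of $\gamma_e$. By Lemma~\ref{L:skel}(i), (L) follows with a constant independent of $A$, once $\ell\ge A$. We also note from \eqref{E:chain} that, if $e\ni x$ and $z\in V_{n+1}$ is within $1/N$ of $\gamma_e$, then
\begin{equation}\label{E:wire}
|f(z)-f(x)|^p\preceq\Gamma(f)(B).
\end{equation}

\medskip\noindent\emph{Step 4: The partition of unity.}
Let $e=\{x,y\}$, with $x$ on the positive side. Let $u_e$ be a minimizer for $\Cp_p(e)$ with values in $[0,1]$, and put
\[
u_{e,x}=\min\{1,(3u_e-1)_+\},\qquad u_{e,y}=1-u_{e,x}.
\]
Let $\zeta_e\colon X\to[0,1]$ be a $\delta^{-1}$-Lipschitz function equal to $1$ on $B(o_e,4\delta)$ and to $0$ outside $B(o_e,6\delta)$. Then $\psi_e=I\zeta_e$ equals $1$ on $B(o_e,3.5\delta)$ and vanishes outside $B(o_e,7\delta)$. Define
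\[
\phi_x^n=Ig_x+\sum_{e\ni x}\psi_e\,(u_{e,x}-Ig_x).
\]
By Lemma~\ref{L:skel}, these functions form a partition of unity with the required supports, and $\phi^n_x(x)=1$.

Fix $x$, and let $Z$ be the complement of the balls $B(o_e,3\delta)$, $e\ni x$. The discrete product rule gives
\begin{equation}\label{E:product}
\Gamma(\phi_x^n)\lesssim\sum_{e\ni x}\mathbf 1_{\Omega_e}\Gamma(u_e)+\mathbf 1_Z\,\Gamma(Ig_x)+\sum_{e\ni x}|u_{e,x}-Ig_x|^p\,\Gamma(\psi_e).
\end{equation}

\medskip\noindent\emph{Step 5: Proof of {\rm(U)}.}
By \eqref{E:tuned}, the first term in \eqref{E:product} has mass $\lesssim1$. We show that the other two have mass $o(1)$. Expand them by \eqref{E:ext}, and note that $|\nabla g_x|,|\nabla\zeta_e|\lesssim1/N$. By (U) at level $n+1$ and \eqref{E:floor}, the floor points contribute $\preceq N^{-2\kappa}$. By Lemma~\ref{L:skel}, a tube point $z$ with $|\nabla g_x|(z)\ne0$ lies in $B(o_e,2\delta)$ for some $e\ni x$, and then $\nu_z(Z)=0$.

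There remain the tube points $z$ with $|\nabla\zeta_e|(z)\ne0$. The foot of such a point is $\gamma_e(t)$ with $3\delta\le|t|\le7\delta$. By Lemma~\ref{L:skel}(iii), $Ig_x$ is constant on the support of $\nu_z$, equal to $1$ on the side of $x$ and to $0$ on the other side. Let $v$ be $u_{e,x}$ minus this constant. Apply \eqref{E:chain} along $\gamma_e$, between $z^*$ and the nearer of the points $a_e^\pm$. It shows that the values of $u_e$ at these two points differ by $\lesssim(A/\ell)^{1/p}$, which is less than $1/3$. Hence $v(z^*)=0$. Now (U) and $(\mathrm S_1)$ at level $n+1$, together with \eqref{E:foot}, give
\[
\int|v|^p\,d\nu_z\lesssim AW(z)|v(z)|^p+N^{p/2}\Gamma(v)(B_z)+\epsilon_1W(z)\preceq N^{p/2}\,\Gamma(u_e)(B(z,C\ell/N))+\epsilon_1N^{p-1}.
\]
The balls on the right lie in $\Omega_e$ and have overlap $\preceq1$. Multiplying by $N^{-p}$ and summing over the $\preceq N$ points $z$, we get a total $\preceq N^{-p/2}+\epsilon_1$. This proves (U) with a constant independent of $A$.

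\medskip\noindent\emph{Step 6: Proof of $(\mathrm S_j)$.}
Put $h=|\nabla g_x|^p+\sum_{e\ni x}|\nabla\zeta_e|^p$. Then $h\lesssim N^{-p}$, and $h$ vanishes outside $B(x,2)$. By \eqref{E:product} and \eqref{E:ext},
\[
\Gamma(\phi^n_x)\lesssim\sum_{e\ni x}\mathbf 1_{\Omega_e}\Gamma(u_e)+\sum_zh(z)\,\nu_z .
\]
By Lemma~\ref{L:Cacc}, \eqref{E:tuned} and \eqref{E:wire}, the integral of $|f-f(x)|^p$ against the first sum is $\preceq\Gamma(f)(B)$. For the second sum, let $j'=\min\{j+1,J\}$. By (U) and $(\mathrm S_{j'})$ at level $n+1$,
\[
\int|f-f(x)|^p\,d\nu_z\lesssim AW(z)|f(z)-f(x)|^p+N^{j'p/2}\,\Gamma(f)(B_z)+\epsilon_{j'}W(z)(\osc f)^p .
\]
We multiply by $h(z)$ and sum over $z$.

The middle terms contribute $\lesssim N^{(j-1)p/2}\Gamma(f)(B)$. The tube points with $h\ne0$ lie in the balls $B(o_e,20\delta)$, $e\ni x$. So $\sum_zh(z)W(z)\preceq1$ by Step 1, and the last terms contribute $\preceq\epsilon_{j'}(\osc f)^p$.

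Consider the first terms. For a tube point with $h\neq0$, \eqref{E:foot} and \eqref{E:wire} give $W(z)|f(z)-f(x)|^p\preceq N^{p-1}\Gamma(f)(B)$. These points thus contribute $\preceq\Gamma(f)(B)$. The floor points can be estimated in two ways. By \eqref{E:floor}, they contribute $\preceq N^{-2\kappa}(\osc f)^p$. Alternatively, $W$ takes its least value at floor points, so \eqref{E:chain} along a geodesic from $z$ to $x$ gives $W(z)|f(z)-f(x)|^p\preceq N^{p-1}\Gamma(f)(B)$. They therefore also contribute $\preceq N^{D-1}\Gamma(f)(B)$.

Using the first bound for $j<J$ and the second for $j=J$, we obtain
\[
\int|f-f(x)|^p\,d\Gamma(\phi_x^n)\preceq
\begin{cases}
N^{(j-1)p/2}\,\Gamma(f)(B)+(\epsilon_{j+1}+N^{-2\kappa})(\osc f)^p,&j<J,\\
\big(N^{(J-1)p/2}+N^{D-1}\big)\Gamma(f)(B),&j=J.
\end{cases}
\]
Each coefficient is smaller by a power of $N$ than the one required in $(\mathrm S_j)$. This completes the induction.
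\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem~\ref{T:measure}]
Fix $N$ so that Proposition~\ref{P:induction} holds for all $p\in P$. Constants may now depend on $N$ and $A$. Pass to a subsequence of $M$ along which every $m_n$ converges uniformly, and keep the same notation for the limits.

By \eqref{E:mass}, the measure $\mu_k=\sum_{z\in V_k}m_k(z)\delta_z$ is the image of $\mu_{k+1}$ under the parent map. Hence $\mu_k$ converges weakly to a measure $\mu$, with $\mu(B(x,r_n))\lesssim m_n(x)\lesssim\mu(B(x,4r_n))$. Since $N^{-Q}\le m_{n+1}/m_n\le1$, we get $\mu(B(x,r_n))\simeq m_n(x)$. So, once normalized, $\mu$ has dimension $Q$.

Fix $p\in P$. For $g\colon V_k\to\R$ put $\sE_k(g;S)=\sum_{z\in V_k\cap S}c_k(z)|\nabla_kg|(z)^p$. Let $n\le k$ and $x\in V_n$. We claim that there are partitions of unity $(\phi_x^{n,k})_{x\in V_n}$ on $V_k$, with $\phi_x^{n,k}=0$ outside $B(x,2r_n)$, such that
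\begin{align}
c_n(x)|\nabla_ng|(x)^p&\lesssim\sE_k(g;B(x,2Kr_n)),\label{E:D1}\\
\sE_k(\phi_x^{n,k}g;X)&\lesssim\sE_k(g;B(x,2Kr_n))+c_n(x)|g(x)|^p.\label{E:D2}
\end{align}
For finite $M$, let $\phi_x^{n,k}$ be the restriction of $\phi_x^n$ to $V_k$, and put $f=I_kg$. Then \eqref{E:D1} follows from (L) at level $n$ and from \eqref{E:ext} and (U) at level $k$. By (L) at level $k$ and the product rule,
\[
\sE_k(\phi_x^{n,k}g;X)\lesssim\Gamma(\phi^n_xf)(X)\lesssim\Gamma(f)(B(x,5r_n))+\int|f|^p\,d\Gamma(\phi_x^n),
\]
and $(\mathrm S_J)$, (U) and \eqref{E:ext} give \eqref{E:D2}. The constants do not depend on $M$ and the sets $V_k$ are finite, so both estimates pass to the limit.

Next we show that
\begin{equation}\label{E:D3}
\int_{B(x,4r_n)}|g-g(x)|^p\,d\mu_k\lesssim r_n^\beta\,\sE_k(g;B(x,3Kr_n)).
\end{equation}
Telescope along the ancestors of each point, which lie in $B(x,6r_n)$. A point of $V_{j+1}$ is joined to its parent by a chain of $O(N)$ points of $V_{j+1}$. By \eqref{E:mass} and \eqref{E:D1}, the $L^p(\mu_k)$ norm of the increment between the levels $j+1$ and $j$ has $p$-th power
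\[
\lesssim r_j^\beta\,\sE_{j+1}(g;B(x,8r_n))\lesssim r_j^\beta\,\sE_k(g;B(x,3Kr_n)).
\]
The difference between $g(x)$ and the value at the ancestor in $V_n$ is bounded by \eqref{E:D1}. Minkowski's inequality and a geometric series give \eqref{E:D3}.

Partition $X$ into Borel nearest-point cells of $V_k$. The cell of $z$ has measure $\simeq m_k(z)$. Let $\bar g$ be the step function associated with $g\colon V_k\to\R$, and let $f_k$ record the means of $f\in L^p$ on the cells. Then $\bar f_k\to f$ in $L^p$. By Jensen's inequality,
\begin{equation}\label{E:Jensen}
\sE_k(f_k;S)\lesssim E_\rho(f;S^{r_k})\qquad\text{for }12r_k\le\rho\le12r_{k-1}.
\end{equation}
Apply \eqref{E:D3} to $f_k$, and let $k\to\infty$ along the scales of a sequence $\rho\to0$ which realizes $\cV(f;\Lambda B)$. For large $\Lambda$ this proves (PI), and hence \eqref{E:WM}. A covering argument and \eqref{E:D3} also give
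\begin{equation}\label{E:back}
E_\rho(\bar g)\lesssim\sE_k(g;X),\qquad\rho\ge r_k.
\end{equation}

Finally, let $B$ be a ball of radius $r\le2$, and choose $n$ with $10Kr_n\le r<10Kr_{n-1}$. Let $\phi_k$ be the sum of the boundedly many $\phi_x^{n,k}$ with $x\in\frac32B$. Then $\bar\phi_k=1$ on $B$ and $\bar\phi_k=0$ outside $2B$. Let $\phi$ be a weak-$*$ limit in $L^\infty$ of a subsequence of the $\bar\phi_k$. By \eqref{E:D2}, with \eqref{E:D3} used to bound $|f_k(x)|$,
\[
\sE_k(\phi_kf_k;X)\lesssim\sE_k(f_k;\tfrac95B)+r^{-\beta}\int_{2B}|f|^p\,d\mu .
\]
For large $k$, the first term on the right is $\lesssim\cV(f;2B)$ by \eqref{E:Jensen} and \eqref{E:WM}. Along the subsequence, $\bar\phi_k\bar f_k\to\phi f$ weakly in $L^p$. Each $E_\rho$ is weakly lower semicontinuous, so \eqref{E:back} gives (CS).
\end{proof}

\subsection{The Dirichlet form}

We use the following known characterization; see \cite[Theorem 1.2]{GHL}, \cite[Theorem 4.5]{KM}, and \cite[Lemma 6.2]{Mur24} for this form of the cutoff inequality. See also \cite[Theorem 1.1]{EB}.

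Let $(\cE,\cF)$ be a strongly local regular Dirichlet form on a compact geodesic space with a doubling measure, and let $\Gamma_\cE$ be its energy measure. Suppose that each ball $B$ of radius $r\le2$ has a function $\phi\in\cF$ with $\mathbf 1_B\le\phi\le\mathbf 1_{2B}$ such that, for all quasi-continuous $f\in\cF$,
\begin{equation}\label{E:known}
\int_B|f-f_B|^2d\mu\le Cr^\beta\,\Gamma_\cE(f)(CB),\qquad\int f^2\,d\Gamma_\cE(\phi)\le C\,\Gamma_\cE(f)(3B)+\frac C{r^\beta}\int_{3B}f^2d\mu.
\end{equation}
Then the two-sided estimates \eqref{E:HK} hold with $d_W=\beta$.

\begin{proposition}\label{P:form}
If $\mu$ is $(2,\beta)$-Sobolev, then $(X,d,\mu)$ carries a Dirichlet structure with $d_W=\beta$.
\end{proposition}

\begin{proof}
We take a limit of Korevaar-Schoen functionals, in the spirit of \cite{KS}. Let $\cF=\{f\in L^2:\cV(f)<\infty\}$, and let $\cE(f)$ be the limit of $E_\rho(f)$ along a fixed ultrafilter converging to $0$. This is a Markovian, strongly local quadratic form. It is closed because, by \eqref{E:WM}, it is comparable to the lower semicontinuous functional $\sup_\rho E_\rho$.

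The functions in (CS) need not be continuous, so regularity requires an argument. Define the seminorm $j(f)=\lim_{s\to0}\sup_x\operatorname{ess\,osc}_{B(x,s)}f$. It vanishes exactly when $f$ has a continuous representative. Let $L$ be an integer, $B=B(x,r)$ and $1\le i\le L$. A maximum of finitely many functions from \eqref{E:cap} equals $1$ on $(1+\frac{i-1}L)B$ and $0$ outside $(1+\frac{i-1/2}L)B$. The average over $i$ is a cutoff function for $B\subset2B$ with $j\le1/L$ and energy at most $C_Lr^{-\beta}\mu(B)$. Normalize these functions along a maximal $r$-separated set, with balls $B_i$. We obtain a partition of unity $(\chi_i)$ with $j(\chi_i)\le C/L$ and $\cE(\chi_i)\le C_Lr^{-\beta}\mu(B_i)$.

Put $T_rf=\sum_if_{B_i}\chi_i\in\cF$. As $r\to0$, $T_rf\to f$ in $L^2$, so $\cF$ is dense in $L^2$. Arguing as for \eqref{E:ext}, we get $\cE(T_rf)\le C_LE_{Cr}(f)\le C_L'\cE(f)$. For bounded $f$, also
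\[
\limsup_{r\to0}\|T_rf-f\|_{L^\infty}\le j(f),\qquad\limsup_{r\to0}j(T_rf)\le Cj(f)/L,
\]
with $C$ independent of $L$. Fix $L\ge4C$. Let $f\in\cF$ be bounded with $j(f)>0$. By Mazur's lemma there are convex combinations $f'$ of the $T_rf$, arbitrarily close to $f$ in $\cF$, with $\|f'-f\|_{L^\infty}\le2j(f)$ and $j(f')\le j(f)/2$. Iterating, we find continuous functions arbitrarily close to $f$ in $\cF$ and within $4j(f)$ of $f$ in $L^\infty$. Hence $\cF\cap C(X)$ is dense in $\cF$. Applying this to $T_rg$, with $g\in C(X)$ and $r$ small, shows that it is also dense in $C(X)$.

For bounded $f\in\cF$ and $g\in\cF\cap C(X)$ we have $\int g\,d\Gamma_\cE(f)=\cE(f,fg)-\frac12\cE(f^2,g)$. This is the limit of the integrals defining $E_\rho(f)$ with the weight $\frac12(g(x)+g(y))$ inserted. Taking for $g$ a continuous cutoff function, we see that the limit of $E_\rho(f;B)$ along the ultrafilter is at most $\Gamma_\cE(f)(\frac32B)$. By continuity this holds for all $f\in\cF$. Thus $\cV(f;B)\le\Gamma_\cE(f)(\frac32B)$, and (PI) gives the first inequality in \eqref{E:known}. For bounded $f$, the second follows from (CS) and the Leibniz bound
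\[
f^2\,d\Gamma_\cE(\phi)\le2\,d\Gamma_\cE(\phi f)+2\phi^2\,d\Gamma_\cE(f).
\]
The general case follows by truncation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:exist}]
Choose $d'$ by Theorem~\ref{T:metric}, and apply Theorem~\ref{T:measure} to $(X,d')$ with $Q=\ARC X+\gamma+\varepsilon$. Proposition~\ref{P:form} provides the Dirichlet form, and Proposition~\ref{P:ident} gives $p\alpha_pd_W=\beta_p$.
\end{proof}

\section{Gagliardo-Nirenberg, Trudinger-Moser and Morrey inequalities}\label{S:ineq}

\subsection{The inequalities}

\begin{corollary}\label{C:ineq}
Consider a $p$-regular Dirichlet structure whose measure has dimension $Q$. Put $n=Q/(\alpha_pd_W)$ and $\|f\|_{1,p}=\|f\|_{L^p}+\Var_{p,\cE}(f)$.
\begin{enumerate}[label={\rm(\roman*)}]
\item If $p<n$, then $\|f\|_{L^r}\le C\|f\|_{1,p}^\theta\|f\|_{L^s}^{1-\theta}$ whenever $r,s\ge1$, $\theta\in(0,1]$ and
\[
\frac1r=\theta\Big(\frac1p-\frac1n\Big)+\frac{1-\theta}s .
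\]
\item If $p=n>1$, then $\int_X\exp(c|f|^{p/(p-1)})\,d\mu\le C$ whenever $\|f\|_{1,p}\le1$.
\item If $p>n$, then \eqref{E:Morrey} holds with $\lambda=\alpha_pd_W(1-n/p)$. In particular, $|f(y)-f(z)|\le Cd(y,z)^\lambda\,\Var_{p,\cE}(f)$ for a.e.\ $y,z$.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $p_t(x,y)\le Ct^{-Q/d_W}$ for $t\le1$, and $(\mathrm{PPI}_p)$ holds by Proposition~\ref{P:ident}. These are the hypotheses of \cite[Section 4.2]{AB}, where (i) and (ii) are deduced from them by the method of \cite{BCLS}.

For (iii), let $\beta=p\alpha_pd_W$, so that $p\lambda=\beta-Q$. Let $y,z\in B$ be Lebesgue points of $f$. For $s\lesssim r$, (PI) bounds the mean oscillation of $f$ on $B(y,s)$ by a constant times
\[
\Big(\frac{s^\beta\,\cV(f;CB)}{\mu(B(y,s))}\Big)^{1/p}\lesssim\Big(\frac sr\Big)^\lambda\Big(\frac{r^\beta\,\cV(f;CB)}{\mu(B)}\Big)^{1/p}.
\]
The same holds at $z$. Sum over $s=2^{1-k}d(y,z)$, $k\ge0$.
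\end{proof}

\subsection{Optimality}

We use the description of the conformal dimension by combinatorial modulus, due to Keith and Kleiner and to M.~Carrasco Piaggio \cite[Theorem 1.2]{CP}; see also \cite{Kig20}. It implies the following. Suppose that for every ball $B(x,R)$, every large $L$ and every maximal $R/L$-separated set $V$, there is $\varrho\colon V\to[0,\infty)$ with two properties. First, the sum of $\varrho$ is at least $1$ along each chain with steps at most $10R/L$ from $B(x,R)$ to the complement of $B(x,3R)$. Second, $\sum_V\varrho^q\to0$ uniformly as $L\to\infty$. Then $\ARC X\le q$.

The next proposition is a version for general $p$ of the inequalities of \cite{Kig20,Sas}.

\begin{proposition}\label{P:lower}
Suppose that $\mu$ has dimension $Q<\beta$ and that every ball has a cutoff function satisfying \eqref{E:cap}. Then $\ARC X\le pQ/\beta$.
\end{proposition}

\begin{proof}
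Let $pQ/\beta<q<p$, $R\le1$, $L\ge10$ and $r=R/L$. Let $\phi$ be the cutoff function of $B(x,1.2R)$. For $z\in V$, let $\chi(z)$ be the mean of $\phi$ on $B(z,r)$, and put
\[
\varrho(z)=\max\{|\chi(z)-\chi(z')|:z'\in V,\ d(z,z')\le10r\}.
\]
Then $\varrho$ has the first property above and vanishes outside $B(x,5R)$. For $z\in V\cap B(x,5R)$ put $\omega(z)=\mu(B(z,r))/\mu(B(x,R))$. We have $\omega\gtrsim L^{-Q}$ and $\sum\omega\lesssim1$. By Jensen's inequality and \eqref{E:cap},
\[
\sum\omega\varrho^p\lesssim\frac{r^\beta E_{12r}(\phi)}{\mu(B(x,R))}\lesssim L^{-\beta}.
\]
With $t=q/(p-q)$ we have $\sum\omega^{-t}\lesssim L^{Q(t+1)}$. H\"older's inequality now gives
\[
\sum\varrho^q\le\Big(\sum\omega\varrho^p\Big)^{q/p}\Big(\sum\omega^{-t}\Big)^{1-q/p}\lesssim L^{Q-\beta q/p},
\]
which tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sharp}]
Theorem~\ref{T:exist} gives structures with
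\[
n_p\le p\,\frac{\ARC X+\gamma+\varepsilon}{p+\gamma}.
\]
Letting $\varepsilon\to0$, and then $\gamma\to0$ or $\gamma\to\infty$, shows that the infimum is at most $\min\{p,\ARC X\}$. Conversely, if $n_p<p$, then $\ARC X\le n_p$ by Proposition~\ref{P:lower}. This proves the formula.

If $p>\ARC X$, some structure has $n_p<p$, and Corollary~\ref{C:ineq}(iii) applies. Conversely, assume \eqref{E:Morrey}. Let $B=B(y,r)$ with $r\le1/2$, and let $s\le r/10$. Apply \eqref{E:Morrey} to the cutoff function of $B(y,s)$. It takes both values $0$ and $1$ on subsets of $B(y,4s)$ of positive measure. By \eqref{E:cap},
\[
1\lesssim\Big(\frac sr\Big)^{p\lambda-\beta}\frac{\mu(B(y,s))}{\mu(B(y,r))}.
\]
So $\mu$ has dimension $\beta-p\lambda<\beta$, and Proposition~\ref{P:lower} gives
\begin{equation}\label{E:sharpexp}
\lambda\le\alpha_pd_W\Big(1-\frac{\ARC X}p\Big).
\end{equation}
In particular, $p>\ARC X$.
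\end{proof}

By Theorem~\ref{T:exist} and Corollary~\ref{C:ineq}(iii), the factor $1-\ARC X/p$ in \eqref{E:sharpexp} cannot be lowered. It is the classical Morrey exponent in dimension $\ARC X$.

\subsection{Examples}

The results depend only on the quasisymmetry class of $X$. They apply to every compact quasiconvex subset of a Euclidean space, with or without symmetries, since such a set is bi-Lipschitz equivalent to a geodesic space.

\begin{itemize}[leftmargin=2em]
\item \underline{Sierpinski gasket}. Here $\ARC X=1$ by \cite{TW}. For any given $p>1$, a Dirichlet structure satisfies Morrey's inequality with $\lambda$ arbitrarily close to $1-1/p$. Its spectral dimension can be taken arbitrarily close to $1$.
\item \underline{Sierpinski carpet}. Here $1<\ARC X<2$, see \cite{Kwa}. The conformal dimension is both the threshold for Morrey's inequality and the infimum of the spectral dimension $n_2$. It is approached by structures whose walk dimension tends to $2$.
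\item \underline{The cube $[0,1]^m$}. Here $\ARC X=m$. No $p$-regular Dirichlet structure, however singular, satisfies Morrey's inequality for $p\le m$.
\end{itemize}

\begin{remark}
On every $X$, Theorem~\ref{T:exist} and Corollary~\ref{C:ineq} give Dirichlet structures with $\delta_\cE\le\ARC X+\varepsilon$. The matching lower bound is proved for the scale invariant inequality \eqref{E:Morrey}, and not for the bare inclusion $W^{1,p}(\cE)\subset C^0(X)$. The metric and the measure depend on $P$, $\gamma$ and $\varepsilon$, and the measure is not claimed to be Ahlfors regular. Our method tunes finitely many exponents. It does not decide whether one structure can be nearly optimal and $p$-regular for all $p\ge1$.
\end{remark}

\end{document}
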